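\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

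\title{Average size of 2-Selmer groups over function fields:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By unfolding a single adelic integral, we give a short proof that the 2-Selmer groups of elliptic curves over a global function field of characteristic at least 5 have average size 3. This contains the estimates of H\`{\^o}, L\^e H\`ung and Ng\^o.
\end{abstract}

\section{Introduction}

The rank of an elliptic curve $E$ over a global field is controlled by its Selmer groups, and these can sometimes be counted on average. De Jong \cite{dJ} bounded the average size of $\Sel_3(E)$ over $\mathbb{F}_q(t)$. Bhargava and Shankar \cite{BS} showed, by counting binary quartic forms, that $\Sel_2(E)$ has average size 3 over $\mathbb{Q}$.

For the function field of a curve $C$ over $\mathbb{F}_q$, with $q>32$ prime to 6, the main theorem of H\`{\^o}, L\^e H\`ung and Ng\^o \cite{HLN} places the average between $3\zeta_C(10)^{-1}$ and $3+T/(q-1)^2$, for a constant $T$ depending on $C$. Their proof compares $\Sel_2(E)$ with $H^1(C,E[2])$ through N\'eron models, imports Poonen's square-free sieve, and counts in five ranges of the Harder--Narasimhan polygon. Curves with rational 2-torsion need a further argument, which is the reason for the condition on $q$. Achenjang \cite{Ach} obtained the upper bound $1+2\zeta_C(2)\zeta_C(10)$ in all characteristics. He also observed that the computations of \cite{HLN}, as written, appear to give only $q>64$ and $T/(q-1)$. Recently, Bhargava, Shankar and Wang \cite{BSW} obtained the exact value 3, for a slightly differently normalized height. This is one application of their general geometry of numbers over global fields, which involves fundamental domains, lattice point counts, slicing of the cusp and several kinds of sieve.

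The purpose of this note is to give a short and complete proof of the following statement. It implies the bounds of \cite{HLN} as originally stated, even with $T=0$.

\begin{thm*}
Let $K$ be a global function field of characteristic at least 5. When elliptic curves over $K$ are ordered by height, the average size of their 2-Selmer groups exists and equals 3. The same holds for the curves with square-free discriminant.
\end{thm*}

See subsection~\ref{subsec:statements} for the precise formulation. We write the number of non-zero Selmer elements \emph{exactly} as an integral over $\PGL_2(\bA)/\PGL_2(K)$, and apply dominated convergence. The domination, which is our whole treatment of the cusp, comes from the inequality $h^0\leq\deg+1$ for line bundles of non-negative degree. Everything else is then needed at only one point of the quotient at a time, with no uniformity. As a result, the sieve reduces to one resultant, and rational 2-torsion to a weight that is at most 4 and almost always 1. Apart from textbook facts, the only result we quote is that $\PGL_2$ has Tamagawa number 2.

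What is new is the proof as a whole, and most of its ingredients have known sources. The description of Selmer elements by quartics, and the existence of integral representatives, go back to Birch and Swinnerton-Dyer \cite{BSD}; see \cite{BG} for the cohomological approach to orbits. The local weights and their mass formula are those of \cite{BS}, whose argument Poonen \cite{PoB} has presented in adelic terms. Unfolding is the classical device of Siegel and Weil \cite{Weil}. Dominated convergence over $\PGL_2$-bundles is used for the main term in \cite{HLN}. Removing the trivial orbits before bounding the cusp is an idea of \cite{BS}, carried over to function fields by Thorne \cite{Th}. Finally, sieving by translation by $p$-th powers is due to Poonen \cite{PoS,PoBer}.

\paragraph{Notations:} Throughout, $C$ is a smooth, projective, geometrically connected curve of genus $g$ over $k=\mathbb{F}_q$, of characteristic $p\geq5$. We put $K=k(C)$ and $G=\PGL_2$, and write $\bA$ for the adeles of $K$. A place $v$ has completed local ring $\cO_v=k(v)[[\varpi_v]]\subset K_v$, and $q_v=|k(v)|$. Haar measures give volume 1 to $\cO_v$ and to $G(\cO_v)$, and adelic measures are their products. We fix a place $\infty$, of any degree.

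\section{Elliptic curves over $K$}

\subsection{Height and minimal equations}

Let $S$ be the affine plane, with the $\Gm$-action $c\cdot(a,b)=(c^4a,c^6b)$ and the function $\Delta=-(4a^3+27b^2)$. A point $s=(a,b)$ with $\Delta(s)\neq0$ defines the elliptic curve
\[
E_s:\ z^2=x^3+ax+b.
\]
Every elliptic curve over $K$ has this form, and the isomorphisms from $E_s$ to $E_{s'}$ correspond to the $c\in K^\times$ with $c\cdot s=s'$.

A point $s\in S(\cO_v)$ is \emph{minimal} if $\Delta(s)\neq0$ and $\varpi_v^{-1}\cdot s\notin S(\cO_v)$. Given $E=E_s$ over $K$, there is an idele $\lambda$, unique up to $\prod_v\cO_v^\times$, such that every $\lambda_v\cdot s$ is minimal. The class $\cL(E)\in\Pic(C)$ of
\[
\cL_\lambda=\cO_C\Big(\sum_v v(\lambda_v)\,v\Big)
\]
depends only on $E$. It is the line bundle of the minimal Weierstrass model, and its degree is the \emph{height} of $E$. We say that $E$ has \emph{square-free discriminant} if $v(\Delta(\lambda_v\cdot s))\leq1$ for all $v$.

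We treat two families at once. For the family of all curves, let $\psi_v$ be the characteristic function of the set of minimal points. For the square-free family, let it be that of $\{s\in S(\cO_v):v(\Delta(s))\leq1\}$. Put $\psi=\prod_v\psi_v$. The curves of the family with $\cL(E)\cong\cL_\lambda$ correspond to the $k^\times$-orbits on $\{s\in S(K):\psi(\lambda\cdot s)=1\}$, and the stabilizers are their automorphism groups. So for any function $\chi$ on the family,
\begin{equation}\label{eq:curves}
\sum_{\cL(E)\cong\cL_\lambda}\frac{\chi(E)}{|\Aut(E)|}
=\frac1{q-1}\sum_{s\in S(K)}\psi(\lambda\cdot s)\,\chi(E_s).
\end{equation}

\subsection{Statements of the results}\label{subsec:statements}

The group $\Sel_2(E)$ consists of the classes in $H^1(K,E[2])$ that vanish in $H^1(K_v,E)$ for every $v$. As in \cite{HLN}, all averages give $E$ the weight $1/|\Aut(E)|$. Let $\AS(\cL)$ be the average of $|\Sel_2(E)|$ over the curves with $\cL(E)\cong\cL$. Let $\AS(d)$ and $\AR(d)$ be the averages of $|\Sel_2(E)|$ and of the rank over the curves of height at most $d$. A superscript $sf$ refers to the square-free family.

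\begin{thm}\label{thm:main}
We have
\[
\lim_{\deg\cL\to\infty}\AS(\cL)=\lim_{\deg\cL\to\infty}\AS^{sf}(\cL)=3.
\]
\end{thm}

\begin{cor}
We have $\lim_{d\to\infty}\AS(d)=3$ and $\limsup_{d\to\infty}\AR(d)\leq3/2$, and likewise for $\AS^{sf}$ and $\AR^{sf}$.
\end{cor}

\begin{proof}
The number $\AS(d)$ is a weighted mean of the $\AS(\cL)$ with $\deg\cL\leq d$. There are finitely many curves of bounded height, and the total weight tends to infinity by \eqref{eq:denominator} below. This gives the first limit. A curve of rank $r$ satisfies $2r\leq2^r\leq|\Sel_2(E)|$, which gives the second.
\end{proof}

\section{Binary quartic forms}

\subsection{Invariants}\label{subsec:invariants}

Let $V$ be the space of forms $f=c_0x^4+c_1x^3y+c_2x^2y^2+c_3xy^3+c_4y^4$. The groups $G$ and $\Gm$ have commuting actions on $V$, given by
\[
(hf)(x,y)=\det(h)^{-2}f((x,y)h),\qquad c\cdot f=c^2f.
\]
In particular, $\diag(t,1)$ multiplies $c_i$ by $t^{2-i}$. Having no non-trivial characters, $G$ preserves the volume form of $V$. The classical invariants
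\begin{align*}
a&=-\tfrac13(12c_0c_4-3c_1c_3+c_2^2),\\
b&=-\tfrac1{27}(72c_0c_2c_4+9c_1c_2c_3-27c_0c_3^2-27c_1^2c_4-2c_2^3)
\end{align*}
define a $G$-invariant and $\Gm$-equivariant map $\pi:V\to S$. It has the section
\[
\kappa(a,b)=y(x^3+axy^2+by^3),
\]
and $\Delta(f)=\Delta(\pi(f))$ is the discriminant of $f$. Expanding to first order in $c_0$ and $c_1$ gives
\begin{equation}\label{eq:disc}
\Delta\equiv4c_0c_2^3(4c_2c_4-c_3^2)\mod (c_0,c_1)^2.
\end{equation}
A form $f\in V(\bar k)$ with $\Delta(f)=0$ is conjugate to one with $c_0=c_1=0$. So by \eqref{eq:disc}, the differential $d\Delta_f$ is non-zero if and only if $f$ has exactly three distinct zeros in $\bP^1$. It follows that the locus $\Delta=d\Delta=0$ has codimension 2 in $V$. The same is true in $S$, where this locus is the origin.

\begin{lem}\label{lem:normal}
Let $F$ be a field containing $k$. If $f\in V(F)$ has $\Delta(f)\neq0$ and a zero $P\in\bP^1(F)$, then there is $h\in G(F)$ with $(1:0)h=P$ and $hf=\kappa(\pi(f))$.
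\end{lem}

\begin{proof}
We may assume $P=(1:0)$, so that $c_0=0$ and $c_1\neq0$. A diagonal matrix makes $c_1=1$, and then $x\mapsto x-c_2y/3$ makes $c_2=0$. Both fix $P$. The resulting form is $\kappa(s)$ for some $s$, and $s=\pi(f)$ by invariance.
\end{proof}

\subsection{Orbits and 2-Selmer groups}

For $\Delta(f)\neq0$, let $D_f$ be the genus one curve $z^2=f(x,y)$ in $\bP(1,1,2)$. We call $f$ \emph{soluble} over $F$ if $D_f(F)\neq\emptyset$. This property is preserved by $G(F)$ and by $\Gm(F)$.

\begin{prop}\label{prop:orbits}
Let $F$ be a field containing $k$, let $s\in S(F)$ have $\Delta(s)\neq0$, and put $E=E_s$ and $V_s=\pi^{-1}(s)$.
\begin{enumerate}
\item[(i)] The stabilizer in $G(F)$ of any $f\in V_s(F)$ is isomorphic to $E[2](F)$.
\item[(ii)] The soluble $G(F)$-orbits in $V_s(F)$ are in bijection with $E(F)/2E(F)$.
\item[(iii)] For $F=K$, the orbits that are soluble over every $K_v$ are in bijection with $\Sel_2(E)$. Exactly one of them consists of forms with a zero in $\bP^1(K)$.
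\end{enumerate}
\end{prop}

\begin{proof}
We first work over a separable closure of $F$. An element $h\in G$ gives an isomorphism
\[
D_f\to D_{hf},\qquad((x,y),z)\mapsto((x,y)h^{-1},z/\det h),
\]
which preserves $(y\,dx-x\,dy)/z$ and commutes with $z\mapsto-z$. So the stabilizer of $\kappa(s)$ acts faithfully on $D_{\kappa(s)}=E$, preserving the invariant differential and commuting with $-1$. As $p\geq5$, it acts by translations, necessarily by points of $E[2]$. By lemma~\ref{lem:normal} it is transitive on the four points with $z=0$, so it is all of $E[2]$. The same lemma shows that $G$ is transitive on $V_s$. Since $E[2]$ is commutative, conjugation identifies every stabilizer with $E[2]$ canonically, hence Galois equivariantly. This proves (i).

By Galois descent, sending $f=h\kappa(s)$ to the cocycle $\tau\mapsto h^{-1}\tau(h)$ gives a bijection
\[
G(F)\backslash V_s(F)\longrightarrow\ker\big(H^1(F,E[2])\to H^1(F,G)\big).
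\]
The twist of $E$ by this cocycle is $D_f$. Thus $f$ is soluble if and only if its class vanishes in $H^1(F,E)$.

Now take any $\xi\in H^1(F,E[2])$. Twisting $E\to\bP^1$ by $\xi$ gives a map from an $E$-torsor to a conic, and these represent the images of $\xi$ in $H^1(F,E)$ and $H^1(F,G)$. If the torsor has a point, so does the conic, and $\xi$ lies in the kernel above. With the Kummer sequence, this proves (ii). If $F=K$ and the torsor has a point over every $K_v$, the conic has a $K$-point by the Hasse principle. This gives the bijection in (iii). The last assertion is lemma~\ref{lem:normal}.
\end{proof}

\section{Orbital integrals}

In this section we fix a place $v$, and all forms over $K_v$ have non-zero discriminant.

\subsection{Integral forms}

For $f\in V(K_v)$, put
\[
m_v(f)=\vol\{h\in G(K_v):hf\in V(\cO_v)\}.
\]
This is the number of cosets $G(\cO_v)h$ with $hf$ integral. It depends only on the orbit of $f$.

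\begin{lem}\label{lem:local}
\leavevmode
\begin{enumerate}
\item[(i)] On integral forms, $m_v$ is finite, and both $m_v$ and solubility are locally constant.
\item[(ii)] If $f$ is integral and $v(\Delta(f))\leq1$, then $m_v(f)=1$ and $f$ is soluble.
\item[(iii)] If $f$ is soluble and $\pi(f)\in S(\cO_v)$, then the orbit of $f$ contains an integral form.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $f$ and $hf$ are integral. Write $h=h_1\diag(\varpi_v^{-j},1)h_2$ with $h_1,h_2\in G(\cO_v)$ and $j\geq0$. Then $h_2f$ has $v(c_0)\geq2j$ and $v(c_1)\geq j$, so \eqref{eq:disc} gives
\begin{equation}\label{eq:cartan}
2j\leq v(\Delta(f)).
\end{equation}
Hence only finitely many cosets $G(\cO_v)h$ can contribute to $m_v$ near $f$. For each of them, the integrality of $hf$ is an open and closed condition on $f$.

If $f$ has a zero in $\bP^1(K_v)$, this zero is simple, so all nearby forms have one too. If not, then for $f_1$ near $f$ the function $f_1/f$ on the compact set $\bP^1(K_v)$ takes values in $1+\varpi_v\cO_v$, which consists of squares. Either way, solubility is constant near $f$.

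(ii) We have $m_v(f)=1$ by \eqref{eq:cartan}. By Hensel's lemma, it remains to find a smooth $k(v)$-point on the reduction $z^2=\bar f$. If $v(\Delta(f))=0$, this is a smooth genus one curve over a finite field, so it has a point. If $v(\Delta(f))=1$, then $\Delta(\bar f)=0$ and $d\Delta_{\bar f}\neq0$. So $\bar f=\ell^2Q$ over $k(v)$, with $\ell$ linear and $Q$ a separable quadratic form. Away from $\ell=0$, the reduction is isomorphic to the smooth conic $z^2=Q$. This conic has $q_v+1$ points, of which at most two lie on $\ell=0$.

(iii) If $f$ has a zero in $\bP^1(K_v)$, apply lemma~\ref{lem:normal}. Otherwise $f$ takes a non-zero square value, and after conjugation we may assume $c_0=1$ and $c_1=0$. We claim that $f$ is now integral. If it is not, a root $r$ of $f(x,1)$ of largest absolute value has $|r|>1$. The form $r^{-4}f(rx,y)$ has integral coefficients and invariants $(r^{-4}a,r^{-6}b)$, so its reduction has $a=b=0$. This reduction has a zero of multiplicity at least 3, because $a=-c_2^2/3$ for a form with $c_0=c_1=0$. Its roots have sum zero and include 1, so they are $u,u,u,-3u$ with $u\neq0$. Thus three roots of $f(x,1)$ are at distance less than $|r|$ from one another, and at distance $|r|$ from the fourth. The Galois group acts by isometries, so the fourth root lies in $K_v$. This is a contradiction.
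\end{proof}

\subsection{The test function}

Define $\phi_v:V(K_v)\to[0,1]$ by $\phi_v(f)=\psi_v(\pi(f))/m_v(f)$ if $f$ is integral and soluble, and by $\phi_v=0$ elsewhere, including on $\Delta=0$. By lemma~\ref{lem:local}(i) and (iii),
\begin{equation}\label{eq:orbital}
\int_{G(K_v)}\phi_v(hf)\,dh=
\begin{cases}
\psi_v(\pi(f))&\text{if $f$ is soluble,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{prop}\label{prop:mass}
We have $\displaystyle\int_{V(K_v)}\phi_v=(1-q_v^{-2})\int_{S(K_v)}\psi_v$.
\end{prop}

\begin{proof}
The Lie algebra of $G$ has a basis over $k$ acting on $V$ by $x\partial_y$, $x\partial_x-2$ and $y\partial_x$. Let $\omega$ be the dual volume form on $G$. It is left and right invariant, and
\[
|\omega|=q_v^{-3}|G(k(v))|\,dh=(1-q_v^{-2})\,dh.
\]
Apply the three operators to $\kappa(s)$, and append $\partial\kappa/\partial a$ and $\partial\kappa/\partial b$. We obtain
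\[
x^4+3ax^2y^2+4bxy^3,\quad x^3y-axy^3-2by^4,\quad3x^2y^2+ay^4,\quad xy^3,\quad y^4,
\]
a triangular system of determinant 3. Now $G$ preserves $\pi$ and the volume form of $V$, and it is geometrically transitive on $V_s$ when $\Delta(s)\neq0$. Hence $\pi$ is a submersion at every $f\in V_s(K_v)$, and the orbit map $h\mapsto hf$ pulls back the fiber volume form $dc_0\cdots dc_4/da\,db$ to $\pm3\omega$.

On $K_v$-points, the orbit map is $|E_s[2](K_v)|$-to-one onto its image. As $|3|_v=1$, formula \eqref{eq:orbital} and proposition~\ref{prop:orbits}(ii) give
\[
\int_{V_s(K_v)}\phi_v=(1-q_v^{-2})\,\frac{|E_s(K_v)/2E_s(K_v)|}{|E_s[2](K_v)|}\,\psi_v(s).
\]
The fraction equals 1, since $E_s(K_v)$ has a pro-$p$ subgroup of finite index, on which multiplication by 2 is bijective. It remains to integrate over $s$.
\end{proof}

\section{On density}

Let $W$ be either $S$ or $V$, and let $N=\dim W$. In both cases the weights $r_1,\dots,r_N$ of $\Gm$ on $W$ are at least 2 and have sum 10. We say that $w\in W(\cO_v)$ is \emph{bad at $v$} if $\Delta(w)\equiv0\bmod\varpi_v^2$.

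\subsection{Places of large degree}

Fix an effective divisor $A$ on $C$. For $n\geq0$, put $d=n\deg\infty$ and
\[
B_n=\bigoplus_{i=1}^NH^0\big(C,\cO_C(A+nr_i\infty)\big)\subset W(K).
\]
Probabilities refer to the uniform measure on $B_n$. By Riemann--Roch, once $d\geq2g$,
\begin{equation}\label{eq:uniform}
\text{$B_n$ is uniformly distributed modulo any effective divisor of degree at most $d$.}
\end{equation}

\begin{lem}\label{lem:sieve}
We have
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\ \Pr\big(\text{$w\in B_n$ is bad at some $v$ with $\deg v>M$}\big)=0.
\]
\end{lem}

\begin{proof}
Choose $t\in K\setminus K^p$, and write $w'=dw/dt$. Take $M$ so large that the places of degree greater than $M$ avoid $\infty$, $A$ and the divisor of $dt$. At such a place, $d/dt$ is a unit multiple of $d/d\varpi_v$. So $w\mapsto(w,w')$ induces a bijection $W(\cO_v/\varpi_v^2)\to W(k(v))^2$, and $w$ is bad at $v$ if and only if
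\begin{equation}\label{eq:bad}
\Delta(w)\equiv d\Delta_w(w')\equiv0\mod\varpi_v.
\end{equation}
Let $Y\subset W$ be the locus $\Delta=d\Delta=0$. It has codimension 2 by subsection~\ref{subsec:invariants}.

\medskip\noindent\textbf{Case 1:} $M<\deg v\leq d/2$. Over $k(v)$, the locus $Y$ has $O(q_v^{N-2})$ points. The hypersurface $\Delta=0$ has $O(q_v^{N-1})$ other points, and at each of these \eqref{eq:bad} confines $w'$ to a hyperplane. Therefore
\begin{equation}\label{eq:badvolume}
\vol\{w\in W(\cO_v):\text{$w$ is bad at $v$}\}=O(q_v^{-2}).
\end{equation}
By \eqref{eq:uniform}, these places contribute $O(\sum_{\deg v>M}q_v^{-2})$, which tends to 0 as $M\to\infty$.

\medskip\noindent\textbf{Case 2:} $\deg v>d/2$. Let $e=(0,1)$ if $W=S$, and $e=x^4+y^4$ if $W=V$. As a polynomial in $T$, the discriminant $\Delta(w+Te)$ has leading term $-27T^2$ or $256T^6$ respectively. Hence the resultant
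\[
\rho(w,u)=\prod_{\theta:\ \Delta(w+\theta e)=0}d\Delta_{w+\theta e}(u),
\]
with roots counted with multiplicity, is a polynomial on $W\times W$ with coefficients in $k$. It is invariant under translation of $w$ along $e$, and it vanishes when $\Delta(w)=d\Delta_w(u)=0$. It is not the zero polynomial: over $\bar k$, take $w$ outside the set $Y+\bar ke$, which has dimension less than $N$, and then $u$ outside finitely many hyperplanes.

For $w\in B_n$, put $R(w)=\rho(w,w')\in K$. If $v_0$ is any fixed place of degree greater than $M$, then $(w,w')$ is uniformly distributed modulo $v_0$ for large $n$, so that $\Pr(R(w)=0)\leq\deg(\rho)/q_{v_0}$. Since $q_{v_0}$ can be arbitrarily large, $\Pr(R(w)=0)\to0$.

The additive group $Z=H^0(C,\cO_C(\lfloor n/p\rfloor\infty))$ acts freely on $B_n$ by $w\mapsto w+z^pe$. This action changes neither $w'$ nor $R(w)$. Consider an orbit on which $R\neq0$. The coordinates of $w$ and $w'$ have polar divisors of degree $O(d)$, and hence so does $R$. Thus $R$ vanishes at only $O(1)$ places of degree greater than $d/2$. By \eqref{eq:bad}, these are the only places in this range at which an element of the orbit can be bad.

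At each of them, $z\mapsto z^p\bmod\varpi_v$ is injective on $Z$ because $\deg v>d/p$, and $\Delta(w+Te)$ has at most 6 roots modulo $\varpi_v$. So only $O(1)$ elements of the orbit are bad at some place in this range. The contribution of this case is therefore at most $\Pr(R(w)=0)+O(1/|Z|)$, which tends to 0 as $n\to\infty$.
\end{proof}

\subsection{Sums over rational points}

\begin{defn}
A function $\Phi=\prod_v\Phi_v$ on $W(\bA)$ is \emph{admissible} if:
\begin{enumerate}
\item[(i)] each $\Phi_v:W(K_v)\to[0,1]$ has bounded support, vanishes on $\Delta=0$, and is locally constant on $\Delta\neq0$;
\item[(ii)] for almost all $v$, the function $\Phi_v$ vanishes outside $W(\cO_v)$, and equals 1 at the points of $W(\cO_v)$ that are not bad.
\end{enumerate}
\end{defn}

The function $\psi$ is admissible, and $\int\psi=\prod_v\int\psi_v>0$ by \eqref{eq:badvolume}. The function $\phi=\prod_v\phi_v$ is admissible by lemma~\ref{lem:local}. Translation by an idele, or by an element of $G(\bA)$, preserves admissibility.

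For $f\in V(K)$, put $\sigma(f)=0$ if $\Delta(f)=0$ or if $f$ has a zero in $\bP^1(K)$. Otherwise, let $\sigma(f)$ be the order of the stabilizer of $f$ in $G(K)$, which is $|E_{\pi(f)}[2](K)|\leq4$.

\begin{prop}\label{prop:density}
Let $\Phi$ be admissible. Let $\lambda=\lambda_0\varpi_\infty^n$ for a fixed idele $\lambda_0$, and let $d=\deg\cL_\lambda$. Then
\[
\lim_{n\to\infty}q^{-10d}\sum_{w\in W(K)}\Phi(\lambda\cdot w)=q^{N(1-g)}\int_{W(\bA)}\Phi.
\]
If $W=V$, the limit is unchanged when each term is multiplied by $\sigma(w)$.
\end{prop}

\begin{proof}
Translating $\Phi$ by $\lambda_0$ multiplies its integral by $q^{10\deg\cL_{\lambda_0}}$, so we may assume $\lambda_0=1$. Choose $A=\sum n_vv\geq0$ such that $\Phi$ is supported on $\Omega=\prod_v\varpi_v^{-n_v}W(\cO_v)$. Then $\lambda\cdot w\in\Omega$ if and only if $w\in B_n$. For large $n$, Riemann--Roch gives $|B_n|=q^{10d+N(1-g)}\vol(\Omega)$. So we must show that the mean of $\Phi$ over $\lambda\cdot B_n$ tends to its mean over $\Omega$.

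By \eqref{eq:uniform}, this holds for locally constant functions on $\Omega$. By approximation from above and below, it then holds for bounded functions that are locally constant off a closed set of measure zero. One such function is $\Phi_M=\prod_{\deg v\leq M}\Phi_v$. For large $M$, we have $\Phi(\lambda\cdot w)=\Phi_M(\lambda\cdot w)$ unless $w$ is bad at a place of degree greater than $M$. Since $\int_\Omega\Phi_M\to\int_\Omega\Phi$, the first assertion follows from lemma~\ref{lem:sieve}.

As $\sigma$ is bounded, for the second assertion it suffices to show that $\Pr(\sigma(f)=1)\to1$. Consider the reductions of $f\in B_n$ at places outside $A$ and $\infty$. If one of them is irreducible, then $\Delta(f)\neq0$ and $f$ has no zero in $\bP^1(K)$. If one of them is a linear form times an irreducible cubic, then $x^3+ax+b$ is irreducible modulo that place by lemma~\ref{lem:normal}, so $E_{\pi(f)}[2](K)=0$. The proportions of these two types in $V(k(v))$ tend to $1/4$ and $1/3$ as $q_v\to\infty$. By \eqref{eq:uniform}, the reductions at any finite set of places are uniform and independent for large $n$. Hence both types occur with probability tending to 1.
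\end{proof}

\section{Counting}

\subsection{Unfolding}

Let $X=G(\bA)/G(K)$. The Tamagawa measure on $G(\bA)$ is $q^{3(1-g)}\prod_v|\omega|_v=q^{3(1-g)}\zeta_C(2)^{-1}dh$, and it gives $X$ volume 2 \cite[chapter III]{Weil}. In our normalization, this reads
\begin{equation}\label{eq:tamagawa}
\vol(X)=2q^{3(g-1)}\zeta_C(2).
\end{equation}
For an idele $\lambda$, define a function on $X$ by
\[
\Theta_\lambda(h)=\sum_{f\in V(K)}\sigma(f)\,\phi(\lambda\cdot hf).
\]

\begin{prop}\label{prop:unfold}
For every idele $\lambda$,
\[
\int_X\Theta_\lambda(h)\,dh=\sum_{s\in S(K)}\psi(\lambda\cdot s)\,\big(|\Sel_2(E_s)|-1\big).
\]
\end{prop}

\begin{proof}
All terms are non-negative, so we may integrate one $G(K)$-orbit at a time. If $\sigma(f)\neq0$, the orbit of $f$ contributes $\sum_{\gamma\in G(K)}\phi(\lambda\cdot h\gamma f)$ to $\Theta_\lambda(h)$. Its contribution to the integral is thus
\[
\int_{G(\bA)}\phi(\lambda\cdot hf)\,dh=\prod_v\int_{G(K_v)}\phi_v\big(h(\lambda_v\cdot f)\big)\,dh.
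\]
Here almost every local integrand is the characteristic function of $G(\cO_v)$, by lemma~\ref{lem:local}(ii). By \eqref{eq:orbital}, the product is $\psi(\lambda\cdot\pi(f))$ if $f$ is soluble over every $K_v$, and 0 otherwise. By proposition~\ref{prop:orbits}(iii), there are $|\Sel_2(E_s)|-1$ such orbits with $\sigma\neq0$ above $s$.
\end{proof}

\subsection{A uniform bound}

\begin{lem}\label{lem:bound}
If $d=\deg\cL_\lambda\geq2g+\deg\infty$, then $\Theta_\lambda(h)\leq4q^{10d+5}$ for all $h\in G(\bA)$.
\end{lem}

\begin{proof}
Lift $h$ to $\GL_2(\bA)$. Let $\cF$ be the rank two bundle on $C$ with generic fiber $K^2$ and completed stalks $\cO_v^2h_v$. The forms $f\in V(K)$ for which $\lambda\cdot hf$ is everywhere integral are the global sections of
\[
\cV=\Sym^4(\cF^\vee)\otimes(\det\cF)^{\otimes2}\otimes\cL_\lambda^{\otimes2}.
\]
Only these forms contribute to $\Theta_\lambda(h)$, and each contributes at most 4.

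There is a line subbundle $\cN\subset\cF$ with $\nu:=2\deg\cN-\deg\cF\geq-d$. Indeed, $\nu$ is unchanged by twisting, and some twist of $\cF$ by a multiple of $\infty$ has degree between $2g-1$ and $2g+\deg\infty$. By Riemann--Roch this twist has a non-zero section, hence a line subbundle of non-negative degree.

The subbundle $\cN$ induces a filtration of $\cV$ whose quotients are line bundles of degrees
\[
2d+2\nu,\quad2d+\nu,\quad2d,\quad2d-\nu,\quad2d-2\nu.
\]
The map to the last quotient is restriction of forms to $\cN$. If $\nu>d$, this quotient has no non-zero section. Then every section of $\cV$ vanishes at the point of $\bP^1(K)$ given by $\cN$, and $\Theta_\lambda(h)=0$. Otherwise $|\nu|\leq d$, and all five degrees are non-negative. Each quotient then satisfies $h^0\leq\deg+1$, so $h^0(\cV)\leq10d+5$.
\end{proof}

\subsection{The average size of 2-Selmer groups}

\begin{proof}[Proof of theorem~\ref{thm:main}]
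The class of $\infty$ generates a subgroup of finite index in $\Pic(C)$. It is therefore enough to take the limit along $\cL_\lambda$, where $\lambda=\lambda_0\varpi_\infty^n$ with $\lambda_0$ fixed and $n\to\infty$. Let $d=\deg\cL_\lambda$. Proposition~\ref{prop:density} for $W=S$ gives
\begin{equation}\label{eq:denominator}
q^{-10d}\sum_{s\in S(K)}\psi(\lambda\cdot s)\longrightarrow q^{2(1-g)}\int\psi>0.
\end{equation}
For fixed $h\in G(\bA)$, apply the same proposition to the function $f\mapsto\phi(hf)$ on $V(\bA)$. Together with proposition~\ref{prop:mass}, it gives
\[
q^{-10d}\,\Theta_\lambda(h)\longrightarrow q^{5(1-g)}\int\phi=q^{5(1-g)}\zeta_C(2)^{-1}\int\psi.
\]
By lemma~\ref{lem:bound}, the left side is at most $4q^5$ on all of $X$ for large $n$, and $X$ has finite volume. Dominated convergence, proposition~\ref{prop:unfold} and \eqref{eq:tamagawa} now yield
\[
q^{-10d}\sum_{s\in S(K)}\psi(\lambda\cdot s)\,\big(|\Sel_2(E_s)|-1\big)\longrightarrow2q^{2(1-g)}\int\psi.
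\]
Divide by \eqref{eq:denominator} and use \eqref{eq:curves}. In both families, the average of $|\Sel_2(E)|-1$ tends to 2.
\end{proof}

\end{document}
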